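\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rank}{\operatorname{rank}}

\title{A Short Proof of Ebenfelt's Weak SOS Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Ebenfelt's weak SOS conjecture, first
proved by Wang, Yue and Zhou, and deduce the full SOS conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equip $\C^n$ with the inner product $\langle z,w\rangle=\sum_j z_j\bar w_j$ and
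its norm $\|z\|$. A \emph{Hermitian polynomial} is a real-valued polynomial
$A(z,\bar z)=\sum a_{\alpha\beta}z^\alpha\bar z^\beta$, and its \emph{rank} is
the rank of the matrix $(a_{\alpha\beta})$. Let $\SOS_n$ be the set of finite
sums $\sum_\mu|f_\mu|^2$, where the $f_\mu$ are holomorphic polynomials. These
are exactly the Hermitian polynomials whose matrix is positive semidefinite. The
rank of such a sum is the dimension of the span of the $f_\mu$; see
\cite{Dan02}.

By a theorem of Quillen \cite{Qu68}, a bihomogeneous Hermitian polynomial that
is positive on the unit sphere enters $\SOS_n$ after multiplication by a high
enough power of $\|z\|^2$. Ebenfelt \cite{Ebe17} asked which ranks can occur
when the first power is enough. To state his prediction, define for $n\ge2$ the
integers $\kappa\ge2$ and $\Lambda_n$ by
\[
\binom\kappa2<n\le\binom{\kappa+1}2,
\qquad
\Lambda_n=n\kappa-\binom\kappa2-1 .
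\]

\begin{conjecture}[SOS conjecture, {\cite[Conjecture 1.2]{Ebe17}}]\label{conj:sos}
Let $n\ge2$, and let $A$ be a Hermitian polynomial for which $A\|z\|^2$ lies in
$\SOS_n$ and has rank $\rho$. If $\rho<\Lambda_n$, then
\begin{equation}\label{eq:intervals}
nk-\binom k2\le\rho\le nk
\end{equation}
for some integer $k$ with $0\le k\le\kappa-1$.
\end{conjecture}

The question comes from CR geometry. The gap conjecture of Huang, Ji and Yin
\cite{HJY} lists the codimensions in which every sufficiently smooth proper map
between balls must take its values in a proper affine subspace. Ebenfelt derived
it from Conjecture~\ref{conj:sos} by means of the CR Gauss equation
\cite[Theorem 1.4]{Ebe17}.

The first gap, $0<\rho<n$, is ruled out by Huang's lemma \cite{Hua99}.
Grundmeier and Halfpap \cite{GH15} settled the case $A\in\SOS_n$ for homogeneous
polynomials, and the homogeneity assumption can be removed \cite{Ebe15}. For
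arbitrary $A$, Gao and Ng \cite{GN23} obtained gaps of the predicted order of
magnitude by combining orthogonality with a hyperplane restriction theorem.
Ebenfelt expected all ranks below $\Lambda_n$ to come from the case
$A\in\SOS_n$.

\begin{conjecture}[Weak SOS conjecture, {\cite[Conjecture 1.5]{Ebe17}}]\label{conj:weak}
Let $n\ge3$. Every Hermitian polynomial $A\notin\SOS_n$ with
$A\|z\|^2\in\SOS_n$ satisfies $\rank(A\|z\|^2)\ge\Lambda_n$.
\end{conjecture}

For diagonal $A$, this was shown by Brooks and Grundmeier \cite{BG21} when
$n=3$, and by Wang, Yue and Zhou \cite{WYZ25} when $4\le n\le6$. The general
case was recently established by Wang, Yue and Zhou \cite{WYZ26}, whose proof is
the only earlier one we know. The purpose of this paper is to give a much
shorter proof of their theorem.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:weak} is true.
\end{theorem}

The remaining cases of Conjecture~\ref{conj:sos} take a few more lines, so we
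include them.

\begin{theorem}\label{thm:sos}
Conjecture~\ref{conj:sos} is true.
\end{theorem}

Neither proof relies on any of the results cited above. The gap conjecture
follows through Ebenfelt's reduction, which we do not reprove.

\medskip
\noindent\textbf{Strategy.}
Write $A\|z\|^2=\sum|h_\mu|^2$, and let $H$ be the span of the $h_\mu$. Let
$\rho_p$ be the dimension of the restriction of $H$ to a general $p$-dimensional
subspace, and put $d_p=\rho_p-\rho_{p-1}$, so that $\rho=d_1+\dots+d_n$. The
proof rests on one inequality: if $A\notin\SOS_n$, then
\begin{equation}\label{eq:step}
d_p\ge\min\{d_{p+1}+1,\ p+1,\ \kappa+1\},\qquad 2\le p\le n-1 .
\end{equation}
Its two ingredients are proved in Sections~\ref{sec:rank}
and~\ref{sec:flag}. For $n\ge4$, orthogonality supplies the starting value
$d_{n-1}\ge3$. Then \eqref{eq:step} shows that $(d_1,\dots,d_n)$ dominates the
symmetric sequence $1,3,4,5,\dots,5,4,3,1$, with its entries capped at
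$\kappa+1$. Adding up the entries finishes the proof in
Section~\ref{sec:proof}.

The framework is that of \cite{WYZ26}. We take from that paper the study of
restriction losses along a flag, the bound $\rank A\ge\kappa+1$, the device of
moving a hyperplane, and the observation that two equal losses force the
restriction of $A(\cdot,\bar w)$ into a fixed space. The orthogonality
inequality is due to Gao and Ng \cite{GN23}.

What is new is that \eqref{eq:step} holds at every step of the flag. In
\cite{WYZ26}, the loss at one step is compared with the next only when no
nonzero element of the restricted space vanishes to second order along the
hyperplane. The other steps are divided into two further types, one of which
needs a theory of divisibility modulo a hypersurface, and the dimensions
$3,4,5,7$ are treated one at a time. We work instead with the space of
\emph{all} polynomials whose multiples by linear forms lie in the restriction of
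$H$. This removes the three types of steps, the divisibility theory, and the
need to control common factors. The starting value $d_{n-1}\ge3$ lets a single
computation cover all $n\ge4$.

\section{Polarization and Rank Estimates}\label{sec:rank}

This section fixes the notation and extracts the one consequence of
$A\notin\SOS_n$ that is needed later, Proposition~\ref{prop:planes}.

From now on, $n\ge2$ and $A\ne0$ is a Hermitian polynomial with
$A\|z\|^2\in\SOS_n$. In particular, $A\ge0$ pointwise. Put $r=\rank A$ and
$\rho=\rank(A\|z\|^2)$. Diagonalizing the two coefficient matrices gives
polynomial maps $f\colon\C^n\to\C^r$ and $h\colon\C^n\to\C^\rho$, each with
linearly independent components, and a nondegenerate Hermitian form
$[\cdot,\cdot]$ on $\C^r$, such that
\begin{equation}\label{eq:polar}
A(z,\bar w)=[f(z),f(w)],
\qquad
\langle h(z),h(w)\rangle=\langle z,w\rangle A(z,\bar w).
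\end{equation}
The form $[\cdot,\cdot]$ has a negative vector exactly when $A\notin\SOS_n$. Let
$V$ and $H$ be the spans of the components of $f$ and of $h$. The second
identity shows that $\langle\cdot,w\rangle A(\cdot,\bar w)\in H$ for every $w$.

For any polynomial map $F$ and any set $X\subset\C^n$, the span of $F(X)$ has
the same dimension as the span of the restrictions to $X$ of the components of
$F$, because row rank equals column rank. In particular, for every nonempty open
set $\Omega\subset\C^n$, the set $f(\Omega)$ spans $\C^r$. Hence the polynomials
$A(\cdot,\bar w)$, $w\in\Omega$, span $V$.

A \emph{$p$-plane} is a $p$-dimensional linear subspace of $\C^n$. For
$0\le p\le n$, set
\[
\rho_p=\max_L\dim H|_L,\qquad v_p=\max_L\dim V|_L,
\]
where $L$ runs over all $p$-planes. For a space $U$ of polynomials on $\C^n$,
let $EU$ be the span of the products $z_ju$ with $1\le j\le n$ and $u\in U$.

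We begin with a well-known special case of Macaulay's estimate \cite{Mac27};
compare \cite[Proposition 3]{GH15}.

\begin{lemma}\label{lem:macaulay}
If $\dim U=k$, then $\dim EU\ge nk-\binom k2$.
\end{lemma}

\begin{proof}
Fix a monomial order, and choose a basis of $U$ with distinct leading monomials
$m_1,\dots,m_k$. Each $z_jm_a$ is the leading monomial of an element of $EU$.
For $a\ne b$, the sets $\{z_1m_a,\dots,z_nm_a\}$ and $\{z_1m_b,\dots,z_nm_b\}$
share at most one element, since the equation $z_i/z_j=m_b/m_a\ne1$ determines
$i$ and $j$. So the union of these $k$ sets has at least $nk-\binom k2$
elements.
\end{proof}

The next bound is \cite[Proposition 2.6]{WYZ26}, which extends
\cite[Proposition 4]{GH15}.

\begin{lemma}\label{lem:rank}
If $A\notin\SOS_n$, then $r\ge\kappa+1$.
\end{lemma}

\begin{proof}
Give $\C^n\otimes\C^r$ the tensor product of the forms
$\langle\cdot,\cdot\rangle$ and $[\cdot,\cdot]$. Let $W$ be the span of the
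vectors $z\otimes f(z)$, so that $\dim W=\dim EV$. By \eqref{eq:polar}, the
Hermitian square of $\sum_j c_j\,x_j\otimes f(x_j)$ equals
$\|\sum_j c_jh(x_j)\|^2$, so the form is nonnegative on $W$. It is negative
definite on $\C^n\otimes\nu$ for any negative vector $\nu\in\C^r$. These two
subspaces therefore meet only in $0$, and Lemma~\ref{lem:macaulay} gives
\[
nr-\binom r2\le\dim W\le nr-n .
\]
Thus $\binom r2\ge n>\binom\kappa2$.
\end{proof}

The following proposition takes the place of \cite[Lemma 5.4]{WYZ26}. Its proof
is modeled on the classical principle that a map sending projective lines into
lines is linear.

\begin{proposition}\label{prop:planes}
If $A\notin\SOS_n$, then $v_p\ge\min\{p+1,\kappa+1\}$ for $2\le p\le n$.
\end{proposition}

\begin{proof}
If $f(L)$ does not span $\C^r$, we can enlarge its span by adding one suitable
vector to $L$. Hence $v_{p+1}\ge\min\{v_p+1,r\}$. By Lemma~\ref{lem:rank}, it
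remains to prove $v_2\ge3$. Suppose that $v_2\le2$.

Choose $x$ such that $A(x,\bar x)>0$ and the image of $df_x$ is not contained in
$\C f(x)$. Such a point exists: otherwise the line $\C f(x)$ would be locally
constant on the nonempty open set $\{A>0\}$, whereas $r\ge2$. Let $N$ be the
orthogonal complement of $f(x)$ for $[\cdot,\cdot]$, and decompose
\[
f(z)=\alpha(z)f(x)+g(z),\qquad g(z)\in N .
\]
Then $\alpha(x)=1$, $g(x)=0$, the values of $g$ span $N$, and the linear map
$T=dg_x\colon\C^n\to N$ is not zero.

Let $y\in\C^n$, and let $L$ be a $2$-plane containing $x$ and $y$. The span of
$f(L)$ contains $f(x)$ and has dimension at most $2$, so the span of $g(L)$ has
dimension at most $1$. This span contains the derivative $Ty$. Therefore
\begin{equation}\label{eq:line}
g(L)\subset\C\,Ty\qquad\text{whenever }Ty\ne0 .
\end{equation}
In particular, $g(y)$ lies in the image of $T$ for all $y\notin\ker T$, and by
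continuity for all $y$. So $T$ maps onto $N$.

Since $f(x)$ is positive and $A\notin\SOS_n$, the space $N$ contains a negative
vector, which we may write as $Ty$. By \eqref{eq:line},
$g(x+ty)=\beta(t)\,Ty$ for a polynomial $\beta$ with $\beta(0)=0$ and
$\beta'(0)=1$. Evaluating $A\ge0$ at $x+ty$ gives
\[
|\alpha(x+ty)|^2\,[f(x),f(x)]+|\beta(t)|^2\,[Ty,Ty]\ge0,\qquad t\in\C .
\]
The rational function $\beta(t)/\alpha(x+ty)$ is thus bounded, and hence
constant. This is impossible, because it has a simple zero at $t=0$.
\end{proof}

\section{Restriction Losses along a General Flag}\label{sec:flag}

We now compare the \emph{losses} $d_p=\rho_p-\rho_{p-1}$, $1\le p\le n$, with
one another.

Call a $p$-plane $L$ \emph{general} if $\dim H|_L=\rho_p$ and $\dim V|_L=v_p$.
Each of these dimensions is the rank of a matrix whose entries are polynomials
in the vectors of a basis of $L$. Consequently, the general $p$-planes form a
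dense open subset of the Grassmannian. For the same reason, there is a basis of
$\C^n$ whose first $p$ vectors span a general $p$-plane for every $p$.

The first lemma is the orthogonality inequality of
\cite[Proposition 2.4]{GN23}; see also \cite[Lemma 7.3]{WYZ26}.

\begin{lemma}\label{lem:orth}
For $1\le p\le n-1$, one has $\rho\ge\rho_p+\rho_{n-p}$.
\end{lemma}

\begin{proof}
The map $L\mapsto L^\perp$ is a homeomorphism of Grassmannians, so there is a
$p$-plane $L$ such that $L$ and $L^\perp$ are both general. By \eqref{eq:polar},
$h(L)$ and $h(L^\perp)$ span orthogonal subspaces of $\C^\rho$. Their dimensions
are $\rho_p$ and $\rho_{n-p}$.
\end{proof}

For a vector space $L$, write $\C[L]$ for the ring of polynomials on $L$ and
$L^*$ for the space of linear forms. The next lemma moves a hyperplane as in
\cite[Theorem 5.1]{WYZ26}, but collects the outcome in a single space $Q$.

\begin{lemma}\label{lem:hyperplane}
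Let $M$ be a complex vector space of dimension $p+1\ge2$, and let
$U\subset\C[M]$ be a finite dimensional subspace. For a dense set of hyperplanes
$L\subset M$, the space
\[
Q=\{q\in\C[L]:\ \lambda q\in U|_L\text{ for all }\lambda\in L^*\}
\]
satisfies $\dim Q\ge\min\{\dim U-\dim U|_L,\ p\}$.
\end{lemma}

\begin{proof}
Let $D\ge1$ bound the degrees of the elements of $U$. For $1\le j\le D$ and
$\ell\in M^*$, the space
\[
K_j(\ell)=\{q\in\C[M]_{\le D}:\ \ell^jq\in U\}
\]
is the kernel of a linear map $\C[M]_{\le D}\to\C[M]_{\le2D}/U$ that depends
polynomially on $\ell$. On a dense open subset of $M^*$, all $D$ of these maps
have their maximal rank, and there their kernels vary continuously. Fix
$\ell\ne0$ in this subset, and put $L=\ker\ell$.

Let $q\in K_j(\ell)$ and $\lambda\in M^*$. For small $t$, choose
$q_t\in K_j(\ell+t\lambda)$ with $q_t\to q$ as $t\to0$. Restricting
$(\ell+t\lambda)^jq_t\in U$ to $L$ gives $t^j(\lambda^jq_t)|_L\in U|_L$. Divide
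by $t^j$ and let $t\to0$ to obtain $(\lambda^jq)|_L\in U|_L$. The $j$th powers of
linear forms span the space $\Sym^j(L^*)$ of forms of degree $j$, so
\begin{equation}\label{eq:move}
\Sym^{j-1}(L^*)\cdot q|_L\subset Q\qquad\text{for all }q\in K_j(\ell).
\end{equation}

If $\ell^2$ divides a nonzero element of $U$, write that element as $\ell^jq$
with $j\ge2$ and $q|_L\ne0$. Then \eqref{eq:move} gives
$\dim Q\ge\dim\Sym^{j-1}(L^*)\ge p$. Otherwise, restriction to $L$ is injective
on $K_1(\ell)$, and \eqref{eq:move} gives
$\dim Q\ge\dim K_1(\ell)=\dim U-\dim U|_L$.
\end{proof}

We can now prove the main inequality. The end of the argument adapts
\cite[Lemma 5.6]{WYZ26}.

\begin{proposition}\label{prop:step}
For $2\le p\le n-1$, one has $d_p\ge\min\{d_{p+1}+1,\ p+1,\ v_p\}$.
\end{proposition}

\begin{proof}
Take general planes $L'\subset L\subset M$ of dimensions $p-1$, $p$ and $p+1$.
They stay general when the pair $L'\subset L$ is moved slightly inside $M$. We
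may therefore assume that Lemma~\ref{lem:hyperplane} applies to $U=H|_M$ and the
hyperplane $L$. It provides a space $Q\subset\C[L]$ with
\[
L^*\cdot Q\subset H|_L,\qquad \dim Q\ge\min\{d_{p+1},p\}.
\]

Let $\Omega$ be the set of $w\in\C^n$ for which $L\cap w^\perp$ is a general
$(p-1)$-plane. This set is open, and it is nonempty because $L'$ is general. For
$w\in\Omega$, put
\[
Q_w=\{q\in\C[L]:\ \langle\cdot,w\rangle\,q\in H|_L\}.
\]
Multiplication by $\langle\cdot,w\rangle$ identifies $Q_w$ with the kernel of
the restriction $H|_L\to H|_{L\cap w^\perp}$, so $\dim Q_w=d_p$. The space $Q_w$
contains $Q$, and by \eqref{eq:polar} it contains $A(\cdot,\bar w)|_L$.

If $d_p>\dim Q$, then $d_p\ge\min\{d_{p+1}+1,p+1\}$. If not, then $Q_w=Q$ for
every $w\in\Omega$. In that case $Q$ contains all the polynomials
$A(\cdot,\bar w)|_L$ with $w\in\Omega$. These span $V|_L$, so
$d_p=\dim Q\ge v_p$.
\end{proof}

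\section{Proof of the Weak and Full SOS Conjectures}\label{sec:proof}

It remains to add up the losses. By \eqref{eq:polar} we have $h(0)=0$, so
$\rho_0=0$ and $\rho=d_1+\dots+d_n$. Since $H\ne0$, we have $\rho_1\ge1$.
Together with Lemma~\ref{lem:orth}, this gives
\begin{equation}\label{eq:ends}
d_1=\rho_1\ge1,\qquad d_n=\rho-\rho_{n-1}\ge\rho_1\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge3$ and $A\notin\SOS_n$, and put $m=\kappa+1\ge3$.
Propositions~\ref{prop:planes} and~\ref{prop:step} yield \eqref{eq:step}, that
is,
\[
d_p\ge\min\{d_{p+1}+1,\ p+1,\ m\},\qquad 2\le p\le n-1 .
\]
Starting from $d_n\ge1$, we find in turn that $d_{n-1},\dots,d_2$ are all at
least $2$. For $n=3$, this already gives $\rho\ge1+2+1=\Lambda_3$.

Let $n\ge4$. Then $d_3\ge2$, so $d_2\ge3$ by \eqref{eq:step}, and
$\rho_2=d_1+d_2\ge4$. By Lemma~\ref{lem:orth},
\[
d_{n-1}+d_n=\rho-\rho_{n-2}\ge\rho_2\ge4 .
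\]
It follows that $d_{n-1}\ge3$: this is immediate if $d_n=1$, and it comes from
\eqref{eq:step} if $d_n\ge2$. Descending induction with \eqref{eq:step} now
gives
\begin{equation}\label{eq:profile}
d_p\ge\min\{n-p+2,\ p+1,\ m\},\qquad 2\le p\le n-1 .
\end{equation}

With the notation $s_+=\max\{s,0\}$, we have
$\min\{a,b,m\}\ge m-(m-a)_+-(m-b)_+$. As $p$ runs from $2$ to $n-1$, each of
$n-p+2$ and $p+1$ takes the values $3,\dots,n$ once. Summing \eqref{eq:ends} and
\eqref{eq:profile}, we obtain
\begin{align*}
\rho&\ge2+(n-2)m-2\sum_{a\ge3}(m-a)_+\\
&=2+(n-2)(\kappa+1)-(\kappa-1)(\kappa-2)\\
&=\Lambda_n+\Bigl(n-\binom\kappa2-1\Bigr).
\end{align*}
The last bracket is nonnegative by the definition of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
If $A=0$, then \eqref{eq:intervals} holds with $k=0$, so assume $A\ne0$. If
$A\notin\SOS_n$, then $\rho\ge\Lambda_n$. This is Theorem~\ref{thm:main} for
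$n\ge3$, and it follows from \eqref{eq:ends} for $n=2$, since $\Lambda_2=2$.

If $A\in\SOS_n$, we may take $A=\|f\|^2$. Then $A\|z\|^2=\|z\otimes f\|^2$, so
$\rho=\dim EV\le nr$. When $r\le\kappa-1$, Lemma~\ref{lem:macaulay} gives
\eqref{eq:intervals} with $k=r$. When $r\ge\kappa$, the same lemma, applied to a
$\kappa$-dimensional subspace of $V$, gives
$\rho\ge n\kappa-\binom\kappa2>\Lambda_n$.
\end{proof}

\begin{remark}
The count is exact for $n=4$. Put $s=|z_1|^2+|z_2|^2$ and $t=|z_3|^2+|z_4|^2$.
Then $A=s^2-st+t^2$ is not in $\SOS_4$, while $A\|z\|^2=s^3+t^3$ lies in
$\SOS_4$ and has rank $8=\Lambda_4$. Its losses are therefore
$(d_1,d_2,d_3,d_4)=(1,3,3,1)$.
\end{remark}

\end{document}
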